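# Complete separation of the chiral and deconfinement transitions at the causal limit of rotation in the linear sigma model coupled to the Polyakov loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous mean-field linear sigma model with quarks and the Polyakov loop in a rigidly rotating cylinder with spectral boundary conditions. We solve it asymptotically for large radius $R$ and boundary velocity $\Omega R\to1$. This includes the case $\Omega R=1$, where the Tolman–Ehrenfest approximation diverges. There the quark pressure is carried by whispering-gallery modes and scales as $T^6R^2$. We prove that both transitions are crossovers at zero density, with $T_c^{(L)}\simeq0.97\,T_0(T_0R)^{-2/5}$ for deconfinement and $T_c^{(\sigma)}\simeq88\ \mathrm{MeV}/\sqrt{\ln T_0R}$ for chiral restoration, where $T_0=270$ MeV. The ratio $T_c^{(\sigma)}/T_c^{(L)}$ therefore diverges, and a fully deconfined, chirally broken regime opens between the two temperatures. We find the function that connects these laws to the Tolman–Ehrenfest regime, and show that the separation persists at finite chemical potential.

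## I. Introduction

The measurement of hyperon polarization in heavy-ion collisions [1] has made rotation a standard parameter of the QCD phase diagram. Its effect is still debated. Lattice simulations find that rotation raises the bulk deconfinement temperature [2], whereas most effective models predict a decrease.

Sun, Xu and Huang proposed that rotation also splits the chiral and deconfinement transitions [3]. Singha, Ambruș and Chernodub tested this numerically in the Polyakov-loop linear sigma model with quarks (PLSM$_q$), enforcing causality with a cylindrical boundary [4]. They found that slow rotation inhibits the splitting. At $\Omega R=1$ the splitting reached about 10 MeV for radii of a few fermi, but the two crossovers overlapped too much to be separated unambiguously. They expected both temperatures to vanish as $R\to\infty$ and left that regime open.

Later work approached large systems through the Tolman–Ehrenfest (TE) law. Ref. [5] reported TE evidence for a rotation-induced splitting when $R\to\infty$ is followed by $\Omega R\to1$. For the model without the Polyakov loop, Ref. [6] found that the averaged thermal mass grows logarithmically with the boundary Lorentz factor. The large-$R$ limit of the mode sum at fixed $\Omega R<1$ is analyzed for a scalar field in Ref. [7]. The TE pressure is infinite at $\Omega R=1$, so this approach cannot describe the causal limit itself.

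In this paper we work with the exact mode sum and let $R\to\infty$ and $\Omega R\to1$ at arbitrary relative rates. We determine both transition temperatures, including their prefactors. The TE law fails once the boundary Lorentz factor exceeds about $(T_0R)^{3/5}$, and a different scaling law takes over. Below that threshold, our result proves the behavior indicated in Refs. [5,6], and we claim no priority for the effect there. The treatment is analytic, and decimal constants are rounded values of explicit expressions.

Section II defines the model. Section III estimates the sums over Dirac modes. Section IV states and proves the results on the splitting, and the last section contains our conclusions.

## II. The model

### A. Thermodynamic potential

We use the two-flavor model of Refs. [4,5], with homogeneous mean fields and no vacuum quark term. The potential is $F=V_\phi+V_L-P$, where

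$$V_\phi=\frac\lambda4(\sigma^2-v^2)^2-h\sigma,\qquad V_L=T\Big[B\,U-\frac{\kappa(T)}2LL^*\Big],\tag{1}$$

$$U=-\ln H,\qquad H=1-6LL^*+4(L^3+L^{*3})-3(LL^*)^2 .$$

This is the logarithmic Polyakov potential [8]. Its parameters are $T_0=270$ MeV, $B=1.75\,T_0^3$ and

$$\kappa(T)=3.51\,T^3-2.47\,T_0T^2+15.2\,T_0^2T>0 .$$

The meson couplings are $h=f_\pi m_\pi^2$, $\lambda=(m_\sigma^2-m_\pi^2)/2f_\pi^2$ and $v^2=f_\pi^2-m_\pi^2/\lambda$. The quark mass is $M=g\sigma$. We take $(f_\pi,m_\pi,m_\sigma,gf_\pi)=(93,138,600,307)$ MeV.

Let $m$ be the half-integer angular momentum and put $n=m-\frac12\operatorname{sgn}m$. Spectral boundary conditions [9] give the energies

$$E=\sqrt{\xi_{|n|l}^2/R^2+k^2+M^2},\qquad \tilde E=E-\Omega m,$$

where $\xi_{nl}$ is the $l$th positive zero of the Bessel function $J_n$. We write

$$\langle\,\cdot\,\rangle=\frac1{\pi R^2}\sum_{m,l}\int\frac{dk}{2\pi}\,(\,\cdot\,).$$

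With $L_+=L$, $L_-=L^*$ and $e_\pm=e^{-(\tilde E\mp\mu)/T}$, the quark pressure is

$$P=4T\sum_\pm\big\langle\ln(1+3L_\pm e_\pm+3L_\mp e_\pm^2+e_\pm^3)\big\rangle .\tag{2}$$

As in Ref. [4], the fields are real, with $0<\sigma\le f_\pi$ and $0\le L,L^*<1$.

### B. Saddle-point equations

At $\mu=0$ we set $L=L^*$. Then $U(L)=-3\ln(1-L)-\ln(1+3L)$ and $P=8T\langle\psi(\tilde E/T,L)\rangle$, where

$$\psi(x,L)=\ln\big[1+3L(e^{-x}+e^{-2x})+e^{-3x}\big],\qquad \partial_L\psi=\frac3{3L-1+2\cosh x}.$$

The saddle-point equations read

$$X(\sigma)\equiv\frac h\sigma+\lambda(v^2-\sigma^2)=g^2\Pi,\qquad \Pi=8\langle-\partial_x\psi/E\rangle,\tag{3}$$

$$BU'(L)-\kappa L=Q,\qquad Q=8\langle\partial_L\psi\rangle .\tag{4}$$

The function $X$ decreases from $\infty$ to $0$ on $(0,f_\pi]$.

Following Ref. [4], we identify the transitions with the peaks of the slopes. Thus $T_c^{(L)}$ and $T_c^{(\sigma)}$ denote any global maximizers of $|dL/dT|$ and $|d\sigma/dT|$ on $0<T\le T_0$. Any other fixed upper limit would serve equally well.

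Let $v_R=\Omega R$ and $\Gamma_R=(1-v_R^2)^{-1/2}$. By the *causal limit* we mean any sequence with $R\to\infty$ and $\Gamma_R\to\infty$, with $\Gamma_R=\infty$ allowed. Constants $c,C>0$ depend only on the model parameters, and $a\asymp b$ means $cb\le a\le Cb$.

## III. Dirac modes near the causal limit

### A. Proper-time representation

The thermodynamics is controlled by the two sums

$$Z(s)=\langle e^{-s\tilde E}\rangle,\qquad Y(s)=\langle e^{-s\tilde E}/E\rangle .$$

We insert the identities

$$e^{-sE}=\frac2{\sqrt\pi}\int_0^\infty d\gamma\,e^{-\gamma^2-s^2E^2/4\gamma^2},\qquad \frac{e^{-sE}}E=\frac s{\sqrt\pi}\int_0^\infty\frac{d\gamma}{\gamma^2}\,e^{-\gamma^2-s^2E^2/4\gamma^2},$$

integrate over $k$, and complete the square in $n$. This gives the exact expressions

$$\begin{aligned}Z&=\frac2{\pi^2s^3}\int_0^\infty\gamma\,d\gamma\;e^{-M^2s^2/4\gamma^2-\gamma^2/\Gamma_R^2}K(\gamma),\\ Y&=\frac1{\pi^2s^2}\int_0^\infty\frac{d\gamma}\gamma\;e^{-M^2s^2/4\gamma^2-\gamma^2/\Gamma_R^2}K(\gamma).\end{aligned}\tag{5}$$

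With $\tau=s/R$, $\epsilon=\tau^2/4\gamma^2$ and $n_0=2v_R\gamma^2/\tau$, the kernel is

$$K=\tau^2\sum_m e^{\frac12\tau v_R\operatorname{sgn}m}\,e^{-\epsilon(n-n_0)^2}S_{|n|},\qquad S_n=\sum_le^{-\epsilon(\xi_{nl}^2-n^2)} .\tag{6}$$

It does not depend on $M$. The variable $\gamma$ plays the role of a local Lorentz factor.

### B. Whispering-gallery modes

Let $-\alpha_l$ be the zeros of the Airy function, so that $\alpha_l^{3/2}=\frac{3\pi}2(l-\frac14)+O(1/l)$. Qu and Wong [10] proved that, for all $n>0$ and $l\ge1$,

$$0<\xi_{nl}-n-\alpha_l(n/2)^{1/3}<\tfrac3{20}\,\alpha_l^2\,(n/2)^{-1/3}.\tag{7}$$

Together with $\xi_{01}>2.4$, this gives $\tilde E\ge1/R$ for $v_R\le1$. Define

$$\Theta(y)=\sum_le^{-\alpha_ly},\qquad W(u)=2\sqrt\pi\,u\,\Theta(u^{2/3}).\tag{8}$$

Up to a rescaling, $W$ is the Laplace transform of the Brownian excursion area [11]. We need only the following facts, obtained by comparing the sums with integrals: $W>0$, $W(u)=1+O(u)$, and, for fixed $j\ge0$ and $a>0$,

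$$\sum_l(\alpha_ly)^je^{-a\alpha_ly}\le C_{j,a}\,y^{-3/2}e^{-ay}.\tag{9}$$

In particular, $W(u)\le Ce^{-u^{2/3}}$.

**Lemma 1.** *Let $\tau\le1$ and $\frac12\le v_R\le1$. Then $K\le C\gamma^2$ for all $\gamma$. For $\gamma\ge1$,*

$$|K(\gamma)-W(\tau\gamma)|\le C\big(\gamma^{-1}+\tau+1-v_R\big)\,e^{-c(\tau\gamma)^{2/3}}.\tag{10}$$

*Proof.* On the unit disc the centrifugal potential is at least $n^2$. The min-max principle therefore gives $\xi_{nl}^2-n^2\ge\xi_{0l}^2\ge l^2$, so that $S_n\le C\epsilon^{-1/2}e^{-\epsilon/2}$. The Gaussian sum in (6) is at most $2+\sqrt{\pi/\epsilon}$. Hence $K\le C\tau^2/\epsilon=4C\gamma^2$.

Now let $\gamma\ge1$ and put $y=(\tau\gamma)^{2/3}\le\gamma^2$. Since $\epsilon n_0^2=v_R^2\gamma^2$, the same estimate shows that the terms with $|n-n_0|>n_0/2$ contribute at most $C\gamma^2e^{-\gamma^2/32}$. This lies within the error in (10).

In the remaining terms $n\ge1$. Write $n=2\rho\gamma^2/\tau$ with $\frac14\le\rho\le\frac32$, and put $b=\alpha_l(n/2)^{-2/3}$. By (7),

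$$0\le\xi_{nl}^2-n^2-n^2b\le Cn^2(b^2+b^4).$$

Since $\epsilon n^2=\rho^2\gamma^2$ and $\epsilon n^2b=\alpha_ly\rho^{4/3}$, this becomes

$$0\le\epsilon(\xi_{nl}^2-n^2)-\alpha_ly\rho^{4/3}\le C\gamma^{-2}\big[(\alpha_ly)^2+(\alpha_ly)^4\big].$$

Using (9) and the mean value theorem in $\rho$, we obtain

$$|S_n-\Theta(y)|\le C\big(\gamma^{-2}+|\rho-1|\big)\,y^{-3/2}e^{-cy}.$$

The Gaussian weights of these terms sum to $(2\sqrt\pi\gamma/\tau)[1+O(1/\gamma)]$. The weighted mean of $|\rho-1|$ is $O(\gamma^{-1}+1-v_R)$, and the spin factor is $1+O(\tau)$. Finally, $\tau\gamma\,y^{-3/2}=1$ and $2\sqrt\pi\,\tau\gamma\,\Theta(y)=W(\tau\gamma)$, which proves (10). ∎

### C. Thermal sums

Define

$$\Gamma_s=\min(\Gamma_R,R/s),\qquad G(s)=2\int_0^\infty\gamma\,e^{-\gamma^2/\Gamma_R^2}\,W(\gamma s/R)\,d\gamma\asymp\Gamma_s^2 .\tag{11}$$

**Lemma 2.** *Let $\frac12\le v_R\le1$. For $s\le R$,*

$$\pi^2s^3Z=G(s)+O\big((1+Ms)\Gamma_s\big),\qquad \pi^2s^2Y=\ln\Gamma_s+O\big(\ln(2+Ms)\big).\tag{12}$$

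*For all $s>0$,*

$$Z\le Cs^{-3}\Gamma_s^2,\qquad Y\le Cs^{-2}\ln(2+\Gamma_s),\qquad|M\partial_MY|\le Cs^{-2}.\tag{13}$$

*Proof.* Let $s\le R$. The region $\gamma\le1$ contributes $O(1)$ to both integrals in (5). The integrands decay rapidly beyond $\gamma\sim\Gamma_s$, and $\tau+1-v_R\le2/\Gamma_s$. Replacing $K$ by $W$ therefore costs $O(\Gamma_s)$ in the first integral and $O(1)$ in the second.

Removing the mass factor costs $O(Ms\,\Gamma_s)$ and $O(\ln(2+Ms))$, respectively, because $1-e^{-a^2}\le\min(1,a)$. Also,

$$\int_1^\infty e^{-\gamma^2/\Gamma_R^2}\,W(\tau\gamma)\,\frac{d\gamma}\gamma=\ln\Gamma_s+O(1).$$

This proves (12). The first two bounds in (13) follow by dropping the mass factor, and the third follows from $K\le C$.

For $s>R$, note that

$$|M\partial_MY|=M^2\langle(E^{-3}+sE^{-2})e^{-s\tilde E}\rangle .\tag{14}$$

Since $\tilde E\ge1/R$, each of the three sums is at most $(s/R)e^{1-s/R}$ times its value at $s=R$. ∎

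The function $G$ replaces the factor $\Gamma_R^2$ of the TE pressure. By dominated convergence,

$$G(s)\simeq\begin{cases}\Gamma_R^2,&\Gamma_R\ll R/s,\\ A\,(R/s)^2,&\Gamma_R\gg R/s,\end{cases}\qquad A=\frac{315\pi}8\sum_l\alpha_l^{-9/2}\approx3.04 .\tag{15}$$

The first line is the TE law. In the second, the pressure scales as $T^6R^2$ and comes from whispering-gallery modes with $m\sim(TR)^3$. These occupy a layer of width $1/(T^2R)$ at the wall, which is the local thermal wavelength at Lorentz factor $TR$.

## IV. Splitting of transitions

### A. Transition temperatures at zero density

The two transitions are governed by the scales

$$\Lambda=\ln\min(\Gamma_R,T_0R),\qquad \Gamma_*=\min\big(\Gamma_R,(T_0R)^{3/5}\big),\qquad T_*=T_0\,\Gamma_*^{-2/3}.$$

**Theorem 1.** *Let $\mu=0$. The following statements hold in the causal limit.*

*(i) Far enough along the sequence, Eqs. (3) and (4) have exactly one solution for each $0<T\le T_0$. It is the global minimum of $F$ and is smooth in $T$.*

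*(ii) The deconfinement temperature satisfies $T_c^{(L)}\asymp T_*$. Moreover,*

$$\frac{T_c^{(L)}}{T_0}=\begin{cases}(c_5+o(1))\,(T_0R)^{-2/5},&\Gamma_R/(T_0R)^{3/5}\to\infty,\\ (c_3+o(1))\,\Gamma_R^{-2/3},&\Gamma_R/(T_0R)^{3/5}\to0,\end{cases}\tag{16}$$

*with $c_5\approx0.972$ and $c_3\approx1.35$. The first line includes $\Omega R=1$.*

*(iii) The chiral temperature is*

$$T_c^{(\sigma)}=(c_\sigma+o(1))\,\Lambda^{-1/2},\qquad c_\sigma\approx87.7\ \mathrm{MeV}.\tag{17}$$

*(iv) If $T_*\ll T\ll T_0\Lambda^{-1/2}$, then $L\to1$ and $\sigma\to f_\pi$.*

We prove this in the next four steps, in units with $T_0=1$. Write

$$\theta=T/T_*,\qquad t=T\sqrt\Lambda,\qquad D_T=T\partial_T,\qquad D_\sigma=\sigma\partial_\sigma .$$

The definitions imply $\min(\Gamma_R,T_*R)=\Gamma_*$, $T_*^3\Gamma_*^2=1$ and $T_*\le e^{-2\Lambda/5}$.

#### 1. Estimates of the quark terms

On $x\ge0$, $0\le L\le1$, every derivative of $\psi$ is $O(e^{-x})$. In addition,

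$$\partial_L\psi\ge\tfrac38e^{-x},\qquad-\partial_x\psi\ge\tfrac38e^{-3x},\qquad\partial_L^2\psi<0,\qquad\partial_x\partial_L\psi\le0 .$$

For $T\ge cT_*$, the relative error of the formula for $Z(1/T)$ in (12) is $O(\Gamma_*^{-1/3})$. For $t\ge c$, we have $\pi^2Y(1/T)=T^2[\Lambda+O(\ln\Lambda)]$. Lemma 2 and Eq. (14) then give, uniformly in $\sigma$, $L$ and $T\le1$,

$$\begin{gathered}\Pi,\ |D_T\Pi|,\ |\partial_L\Pi|\le CT^2\Lambda,\qquad|D_\sigma\Pi|\le CT^2,\qquad|D_\sigma Q|\le CT\Lambda,\\ 0\le Q,\ D_TQ\le C\theta^3\quad(\theta\le1),\\ Q\ge c\,\theta^3,\qquad0\le D_TQ\le CQ\quad(\theta\ge1),\\ \Pi\ge c\,t^2\quad(t\ge1).\end{gathered}\tag{18}$$

We also need to pass from exponentials to other thermal weights. Suppose that the Laplace transforms of positive measures on $[0,\infty)$ converge at every positive argument. Then the integrals of any continuous function $\chi=O(e^{-x/2})$ converge as well. To see this, approximate $e^{x/4}\chi$ uniformly by polynomials in $e^{-x}$. The convergence is uniform when $e^{x/4}\chi$ ranges over a compact family.

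Applied to (12), this principle gives the limits of $Q$, $\Pi$ and their $T$- and $L$-derivatives.

#### 2. Uniqueness and bounds on the slopes

Let $J$ be the Jacobian of $(g^2\Pi-X,\ BU'-\kappa L-Q)$ with respect to $(\ln\sigma,L)$.

At any root of (4) we have $Q\le3B/(1-L)$. We also have $BU''\ge2\kappa$ there. For $T$ below a small fixed value, this follows from $U''\ge3/(1-L)^2$. Above that value, $Q\to\infty$ forces $L\to1$, and the same inequality applies. Since $\partial_LQ<0$,

$$J_{22}\ge\tfrac12BU''\ge c(1+Q)^2 .$$

The left side of (4) minus $Q$ is negative at $L=0$ and diverges as $L\to1$. Every root is an upward crossing, so there is exactly one root $L(\sigma)$.

If (3) also holds, then (18) gives $T^2\le C(1+X)/\Lambda$. Since $-\sigma X'\ge c(1+X)$, it follows that $J_{11}\ge c(1+X)$. Furthermore,

$$\frac{|J_{12}J_{21}|}{J_{11}J_{22}}\le\frac{CT^3\Lambda^2}{(1+Q)^2}\le CT_*^3\Lambda^2\to0 .$$

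Along $L(\sigma)$, the function $g^2\Pi-X$ therefore has the positive derivative $\det J/J_{22}$ at every root. It is negative near $\sigma=0$ and positive at $f_\pi$, so its root is unique.

The same boundary signs show that the minimum of $F$ is interior. The implicit function theorem gives smoothness, which proves (i). Statement (iv) follows from $1-L\le3B/Q\le C\theta^{-3}$ and $X\le Ct^2$.

Now differentiate (3) and (4) along the solution. With $r_1=-g^2D_T\Pi$ and $r_2=D_TQ+LD_T\kappa$,

$$T\frac{dL}{dT}=\frac{r_2-J_{21}r_1/J_{11}}{J_{22}\,(1+o(1))},\qquad \frac T\sigma\frac{d\sigma}{dT}=\frac{r_1-J_{12}r_2/J_{22}}{J_{11}\,(1+o(1))}.\tag{19}$$

We have $D_T\kappa=O(T)$, $r_2/J_{22}\le C/(1+Q)$ and $\sigma\le C/(1+X)$. Combining these with (18) yields

$$\Big|\frac{dL}{d\theta}\Big|\le C\min(\theta^2,\theta^{-4})+o(1),\qquad\Big|\frac{d\sigma}{dt}\Big|\le C\min(t,t^{-3}).\tag{20}$$

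Both slopes are thus uniformly small outside compact ranges of $\theta$ and $t$. It remains to find their limits inside those ranges.

#### 3. Deconfinement

Pass to a subsequence on which $T_*R/\Gamma_R$ has a limit in $[0,\infty]$. By (11) and (12), $Z(s/T_*)$ converges to a positive function of $s$. This limit is independent of $M$ and is $O(s^{-3})$ at large $s$.

On compact $\theta$-ranges, $\kappa$, $D_T\kappa$ and $J_{21}r_1$ tend to zero. By step 1 and (19), $L(\theta)$ converges, together with its first derivative, to the solution of the limiting form of (4). That solution has positive slope.

To write it explicitly, put $3L-1=2\cos\varphi$ and expand

$$\frac1{2\cos\varphi+2\cosh x}=\sum_{r\ge1}(-1)^{r+1}\frac{\sin r\varphi}{\sin\varphi}\,e^{-rx}.$$

In every regime, the limiting curve is then given by

$$\frac{12BL}{(1-L)(1+3L)}=\frac{24T^3}{\pi^2}\sum_{r\ge1}(-1)^{r+1}\frac{\sin r\varphi}{r^3\sin\varphi}\,G(r/T).\tag{21}$$

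By (20), the peaks accumulate only at peaks of the limiting slope. This holds along every such subsequence, so $T_c^{(L)}\asymp T_*$.

In the two regimes of (16), Eqs. (15) and (21) give

$$A_pT^p=\frac{\pi^2B}2\,\frac L{(1-L)(1+3L)\,w_p(L)} .\tag{22}$$

Here $p=3$ with $A_3=\Gamma_R^2$, or $p=5$ with $A_5=AR^2$, and

$$w_p=\frac1{(p-1)!}\int_0^\infty\frac{x^{p-1}\,dx}{3L-1+2\cosh x},\qquad w_3=\frac{\varphi(\pi^2-\varphi^2)}{12\sin\varphi},\qquad w_5=\frac{7\pi^2-3\varphi^2}{60}\,w_3 .$$

We now show that each of these curves has exactly one peak of slope. Put

$$f=\frac{d\ln T^p}{dL}=\frac1L+\frac1{1-L}-\frac1{L+1/3}+\omega,\qquad\omega=-\frac{w_p'}{w_p}.$$

The sign of $d^2T/dL^2$ is that of $\mathcal E=f'+f^2/p$. This is negative near $L=0$ and positive near $L=1$. At a zero of $\mathcal E$ we have $\mathcal E'=f''-2f^3/p^2$.

Let $m_j=\int_0^\infty x^{p-1}[L+(2\cosh x-1)/3]^{-j}dx$. Then $0<\omega=m_2/m_1<1/(L+\frac13)$. Hölder's inequality gives $m_1m_4\ge m_2m_3$, so

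$$\omega''=6\,\frac{m_1m_4-m_2m_3}{m_1^2}+2\,\frac{m_2^3}{m_1^3}>0 .$$

Write $N=L^{-3}+(1-L)^{-3}$. Since $L/(L+\frac13)\le\frac34$, we get $f''\ge\frac{37}{32}N$. Since $0<f<L^{-1}+(1-L)^{-1}$ and $p\ge3$, we also get $2f^3/p^2<\frac89N$.

Hence $\mathcal E'>0$ at every zero, and the zero is unique. It lies at $L\approx0.400$ for $p=5$ and at $L\approx0.362$ for $p=3$. Substitution in (22) gives $c_5$ and $c_3$, which proves (ii).

#### 4. Chiral restoration

On compact $t$-ranges, $Q\to\infty$ and $L\to1$. Since $\psi(x,1)=3\ln(1+e^{-x})$, step 1 gives

$$\Pi\to\frac{24t^2}{\pi^2}\int_0^\infty\frac{x\,dx}{e^x+1}=2t^2,\qquad D_T\Pi\to4t^2 .$$

Also $D_\sigma\Pi\to0$ and $r_2/J_{22}\to0$. By (19), $\sigma(t)$ converges, together with its first derivative, to the solution of

$$X(\sigma)=2g^2t^2 .\tag{23}$$

The inflection points of this curve are the zeros of $2XX''-X'^2$. This function is positive near $\sigma=0$ and negative at $f_\pi$. Its derivative is $2XX'''=-12hX/\sigma^4<0$, so it has a unique zero $\sigma_c$, which is the peak of the slope.

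With $z=\sigma_c/f_\pi$ and $\delta=2m_\pi^2/(m_\sigma^2-m_\pi^2)\approx0.1117$, the condition reads

$$4(1-\delta)z^4+12\delta z^3=4\delta(1-\delta)z+3\delta^2 .$$

This gives $z\approx0.416$ and $c_\sigma=\sqrt{X(\sigma_c)/2g^2}\approx87.7$ MeV. Together with (20), it proves (iii) and completes the proof of Theorem 1. ∎

### B. Quantifying the splitting at $\Omega R=1$

At $\Omega R=1$, Theorem 1 gives

$$\frac{T_c^{(\sigma)}}{T_c^{(L)}}\simeq0.33\,\frac{(T_0R)^{2/5}}{\sqrt{\ln T_0R}},\qquad T_c^{(\sigma)}-T_c^{(L)}\simeq\frac{87.7\ \mathrm{MeV}}{\sqrt{\ln T_0R}} .\tag{24}$$

Both temperatures vanish, as Ref. [4] expected, but their ratio diverges. The deconfinement peak has width $O(T_*)$, so the two crossovers no longer overlap.

A leading logarithm converges slowly, so we also determine its argument. For $Ms\ge1$ and $s\le R$, Lemma 1 gives

$$\pi^2s^2Y=\int_0^\infty\frac{du}u\,e^{-u_0^2/u^2}W(u)+O\Big(\frac1{Ms}+\tau\ln\frac2\tau\Big),\qquad u_0=\frac{Ms^2}{2R}.$$

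The integral equals $-\ln u_0+c_W-\gamma_E/2+O(u_0)$. Here $\gamma_E$ is Euler's constant and

$$c_W=\lim_{a\to0}\Big[\int_a^\infty W(u)\,\frac{du}u+\ln a\Big]\approx-0.427 .$$

The value follows from the Mellin transform of $W$, which is a multiple of the zeta function of the Airy zeros.

For $t\asymp1$, the difference $1-L$ is exponentially small in $\Lambda$. Up to such terms, $\Pi=24\sum_r(-1)^{r+1}Y(r/T)$. We use the expansion above for $r\le\Lambda^2$ and the bound (13) for the remaining terms. The result is

$$X(\sigma)=2g^2T^2\ln\frac{c_\chi T^2R}{g\sigma}+O(\Lambda^{-3/2}),\tag{25}$$

$$\ln c_\chi=\ln2+c_W-\frac{\gamma_E}2+\frac{2\eta'(2)}{\eta(2)},\qquad c_\chi\approx1.25,$$

where $\eta$ is the Dirichlet eta function.

As an illustration, take $R=10^3$ fm and drop the error terms. Equation (25) then puts $\sigma=\sigma_c$ at about 42 MeV, while (16) gives $T_c^{(L)}\approx15$ MeV. These numbers are evaluations of asymptotic formulas and are not bounds at finite $R$.

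### C. Effect of the chemical potential

We now fix the ratio $\mu/T$, allow constants to depend on it, and treat $L$ and $L^*$ as independent real fields.

**Theorem 2.** *The saddle-point equations have a solution with $0<\sigma<f_\pi$ and $0<L,L^*<1$ for every $T>0$. In the causal limit with $T\le T_0$, every such solution obeys*

$$L,L^*\to0\ \text{ if }T/T_*\to0,\qquad L,L^*\to1\ \text{ if }T/T_*\to\infty,$$

*and, uniformly in $T$,*

$$\sigma-X^{-1}\!\Big[2g^2\Lambda\Big(T^2+\frac{3\mu^2}{\pi^2}\Big)\Big]\to0 .\tag{26}$$

*Proof.* The Polyakov equations take the form $\partial U/\partial L_\pm=j_\pm$, where

$$Bj_\pm=\frac\kappa2L_\mp+\frac1T\frac{\partial P}{\partial L_\pm},\qquad cZ(1/T)\le j_\pm\le C\,[Z(1/T)+\kappa].$$

With $r=\sqrt{LL^*}$, we have $H\ge(1-r)^3(1+3r)$. Thus $U$ is smooth on the closed unit square except at $(1,1)$. Direct differentiation verifies the Haar-measure identities

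$$(L_\mp-L_\pm^2)\frac{\partial U}{\partial L_\pm}+\frac{1-L_+L_-}2\,\frac{\partial U}{\partial L_\mp}=3L_\pm .\tag{27}$$

They show that $|\nabla U|\to\infty$ at $(1,1)$, and that $3L_\pm\le j_++j_-$ at any solution.

For existence, remove a small neighborhood of $(1,1)$ from the square. Deform the map $(\partial_\sigma F,\ \nabla U-j)$ linearly to $(\sigma-f_\pi/2,\ \nabla U-(\varepsilon,\varepsilon))$, with $\varepsilon>0$ small. No zero crosses the boundary, for three reasons:

- The first component is negative at $\sigma=0$ and positive at $\sigma=f_\pi$.
- On each edge of the square, one component of $\nabla U$ is nonpositive. For example, $\partial_{L^*}U=-12L^{*2}/H$ at $L=0$, and $\partial_LU=-6(1-L^*)(2+L^*)/H$ at $L=1$.
- Near $(1,1)$, $|\nabla U|$ exceeds the bounded source.

By (27), the zeros of the final map have $L,L^*=O(\varepsilon)$. In that region $U\simeq6LL^*$, so there is exactly one zero, and it is interior and nondegenerate. The Brouwer degree is therefore $-1$, and a solution exists.

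If $T/T_*\to0$, then $j_\pm\to0$ by Lemma 2, and so $L_\pm\to0$. If $T/T_*\to\infty$, then $j_\pm\to\infty$, which forces $(L,L^*)\to(1,1)$.

On compact $t$-ranges the latter case applies. Step 1 then gives

$$\Pi=\frac{12T^2\Lambda}{\pi^2}\sum_\pm\int_0^\infty\frac{x\,dx}{e^{x\mp\mu/T}+1}+o(1)=2\Lambda\Big(T^2+\frac{3\mu^2}{\pi^2}\Big)+o(1).$$

Outside these ranges, the bounds on $\Pi$ in (18) still hold. They make both terms in (26) close to $f_\pi$ for small $t$, and close to zero for large $t$. ∎

The limiting chiral line is thus the ellipse $T^2+3\mu^2/\pi^2=c_\sigma^2/\Lambda$. Along each ray, any jump in $\sigma$ tends to zero, so the first-order chiral transition of the static model fades away. Deconfinement still occurs at the much lower scale $T_*$. We have not determined its order for $\mu\ne0$.

## V. Conclusions

We have determined the zero-density transitions of the rotating PLSM$_q$ along every approach to the causal limit of a large cylinder. The Polyakov loop responds to the quark pressure, which grows as the square of the effective Lorentz factor $\min(\Gamma_R,TR)$. The chiral field responds to the thermal mass, which grows only as its logarithm. As a result, the two transitions separate by an unbounded factor, with deconfinement occurring first.

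The TE law describes deconfinement only for $\Gamma_R\ll(T_0R)^{3/5}$. Beyond this threshold, the quantization of modes at the wall produces the law $T_c^{(L)}\propto R^{-2/5}$. Equation (21) connects the two regimes.

These results are asymptotic. They do not conflict with the small splitting found in Ref. [4] for slow rotation and radii of a few fermi. They do show that the modest, overlapping splitting seen there at $\Omega R=1$ is a feature of small cylinders.

The theorems concern the homogeneous model with spectral boundary conditions and a Polyakov potential that does not depend on rotation. The dominant modes occupy a thin layer at the wall, so inhomogeneous fields or other boundary conditions may change the outcome. The scaling laws are therefore exact benchmarks for this widely used approximation rather than predictions for QCD.
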